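\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Thick}{Thick Prior}

\title{Reputation Among Equals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two equally patient players repeat a simultaneous-move game in which they have the same payoffs. Cripps and Thomas (1997) showed that reputation can be worthless in such games when the only commitment type always takes the efficient action. We show that reputation selects the efficient outcome once the commitment types include a rich set of stationary mixed actions. However unlikely these types are, the payoff when both players are rational converges to its maximum in every sequential equilibrium, at an explicit rate. A single type with slowly vanishing trembles also suffices. When payoffs differ slightly, a suitable type still guarantees approximate efficiency, but exact efficiency can fail.

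\noindent\textbf{Keywords:} reputation, equal discounting, coordination, equilibrium selection.

\noindent\textbf{JEL Codes:} C72, C73, D83.
\end{abstract}

\section{Introduction}

People who want the same thing can still fail to get it. Business partners keep an inferior routine because each expects the other to keep it, and divisions of a firm stay with a standard that both would like to replace. Repeated interaction seems to offer a remedy. One party can take the efficient action again and again, until the other concludes that he is set in his ways and follows.

This paper asks whether that reasoning is valid when the two parties are equally patient and move simultaneously. \citet{AS} showed that it is valid for pure-strategy equilibria, provided that each player might be committed to a strategy with bounded recall. Once mixed strategies are allowed, the benchmark result is negative. Consider the game
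\begin{equation}\label{CT}
\begin{array}{c|cc}
 & L & R\\ \hline
T & 1,1 & 0,0\\
B & 0,0 & 0,0
\end{array}
\end{equation}
and suppose that with a small probability player 1 is committed to $T$. \citet{CT97} construct sequential equilibria in which patient players receive payoffs close to $0$. To our knowledge, it has remained open whether \textit{any} small perturbation by commitment types selects the efficient outcome in all sequential equilibria of this game.

We show that a familiar perturbation does so, in this game and in every finite two-player game with identical payoffs. Actions are perfectly observed, and the players have a common discount factor $\delta$. Player 1 is either rational or committed. As in \citet{FL92}, he may be committed to playing a fixed \textit{mixed} action in every period, drawn for example from the uniform distribution. He may also be one of finitely many types that play pure strategies, such as the type in Cripps and Thomas's model.

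Our main result is that in every sequential equilibrium, the rational player 1's payoff falls short of the maximum by at most a constant times
\[
(1-\delta)^{1/4}\sqrt{1+\log\tfrac{1}{1-\delta}}.
\]
The perturbation can be arbitrarily small, and it need not depend on the payoffs or on $\delta$. In particular, adding a uniform component of any size to Cripps and Thomas's prior eliminates all inefficiency in the limit.

To see why mixed types matter, recall how the inefficient equilibrium works. Player 2 plays $R$ for a long time, although she expects $T$. In each period the rational player 1 plays $B$ with a probability of order $1-\delta$, which destroys his reputation. If player 2 happens to try $L$ in that very period, play moves to a bad equilibrium of the complete-information game. This small risk outweighs her gain from one period of coordination. The construction is unavailable when the commitment type trembles with a probability much larger than $1-\delta$, because an occasional $B$ is then unremarkable.

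Trembles create a difficulty of their own. The commitment type earns less than the rational type, so the two players' expected payoffs differ even though their payoff functions agree. An equilibrium might use this difference to punish player 2 while keeping player 1 indifferent. We show that there is a range of tremble rates, between $1-\delta$ and $(1-\delta)^{1/3}$, at which neither device works. A rich prior contains types in this range for every large $\delta$.

We then let the payoff functions differ by at most $\kappa$. A suitable commitment type keeps the loss small for small $\kappa$, uniformly over all large $\delta$. Exact efficiency does not extend, however. For every $\kappa\in(0,1)$ there is a common-interest game within $\kappa$ of \eqref{CT} in which the loss under the uniform prior stays bounded away from zero.

Our paper belongs to the literature on reputation between long-lived players. The bounds of \citet{FL89,FL92} assume myopic opponents. Against a long-lived opponent, \citet{Schmidt}, \citet*{CST}, \citet{CFLP}, and \citet{ET} obtain bounds when the informed player is much more patient than she is. \citet{CT95} allow pure or mixed commitment actions and derive the best bound for Nash equilibria without discounting. We use sequential rationality off the equilibrium path, and our conclusion is false for Nash equilibria.

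With equal discounting, \citet{Chan} shows that the failure found by Cripps and Thomas is typical of simultaneous-move games when the commitment type repeats a pure action. The known exceptions are certain games with a dominant action and games with strictly conflicting interests \citep*{CDP}. Game \eqref{CT} belongs to neither class.

The closest positive results are due to \citet{AE12,AE13,AE15}. They cover common-interest games in which payoffs need not be identical. But the first two papers require the stage game in that case to have perfect information, and the third requires noisy monitoring of player 2. Results that select efficiency without reputation, such as \citet{LM}, also give up simultaneous moves. We leave the timing and the monitoring unchanged and alter only the prior.

Three ingredients of our proof come from earlier work. Like \citet*{CDP} and \citet{AE12}, we bound continuation payoffs as a function of the current reputation. Like \citet{Gossner}, we measure changes in reputation by relative entropy. The observation that a rational player can select the actions that raise his reputation for mixing is used, for instance, by \citet{Pei}. The new step is to show that wherever the bound is close to binding, player 1 must imitate the trembling type so closely that player 2 can coordinate at almost no risk.

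\section{Baseline Model}\label{sec:model}

In each period $t=0,1,\ldots$, player 1 (he) and player 2 (she) simultaneously choose actions from finite sets $A_1$ and $A_2$, where $k:=|A_1|\geq2$. Both receive $u(a)\in[0,1]$ from the profile $a=(a_1,a_2)$. We normalize payoffs so that $u(a^*)=1$ for some profile $a^*=(a_1^*,a_2^*)$, which need not be unique. Payoffs in the repeated game are $(1-\delta)\sum_t\delta^tu(a^t)$, with $\delta\in(0,1)$. A history $h$ lists all past action profiles and is public.\footnote{A public randomization device is permitted throughout, and commitment types ignore it. In that case $h$ includes all draws up to the current one, and a continuation payoff at $(h,a)$ means its expectation over the next draw. Since that draw does not affect beliefs, the proofs apply as written.}

Player 1 privately knows his type. With probability $1-\pi$ he is \textit{rational}. Otherwise he is a \textit{commitment type} $\omega$, which is a fixed behavior strategy. Commitment types are distributed according to a measure $F$ with total mass $\pi\in(0,1)$. A type is \textit{stationary} if it plays the same $\alpha\in\Delta(A_1)$ at every history. For $y\in(0,1]$, the mixed actions that tremble at a rate of about $y$ form the closed convex set
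\[
S_y:=\Big\{\alpha\in\Delta(A_1):\ \frac{y}{2k}\leq\alpha(a_1)\leq\frac yk\ \text{ for all }a_1\neq a_1^*\Big\}.
\]

\begin{Thick}
The prior is thick, with constants $\mu\in(0,1]$ and $m\geq0$, if (i) the stationary types in $S_y$ have probability at least $\mu y^m$ for every $y\in(0,1]$, and (ii) there are finitely many non-stationary commitment types, possibly none, each of which plays a pure strategy and has probability at least $\mu$.
\end{Thick}

Condition (i) holds with $m=k-1$ whenever $F$ dominates a positive multiple of the uniform distribution on $\Delta(A_1)$. It then holds regardless of which action is $a_1^*$. It also holds for some countable type spaces, for instance when each action other than $a_1^*$ is played with probability $2^{-j}/k$ by a type whose prior is proportional to $(j+1)^{-2}$, for $j\geq0$. Since $\mu$ can be lowered, condition (ii) admits any finite collection of pure strategies.

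Under every prior that we consider, a positive measure of types play all actions with positive probability at all histories. Player 2's belief is therefore given everywhere by Bayes' rule applied to player 1's actions. Our solution concept is sequential equilibrium (or \textit{equilibrium}): a strategy $\sigma_1$ for the rational type and a strategy $\sigma_2$ for player 2, each optimal at every history given the other strategy and these beliefs.\footnote{The commitment types can be merged into one behavior strategy. Existence then follows in the usual way by taking limits of finite-horizon equilibria \citep{FL83}.}

Fix an equilibrium. Let $V(h)$ be the rational type's continuation payoff, let $W(h)$ be player 2's, and let $p(h)\in\Delta(A_1)$ be her prediction of player 1's current action. Her payoff conditional on that action is
\[
w(h,a_1):=\sum_{a_2}\sigma_2(h)(a_2)\big[(1-\delta)u(a)+\delta W(h,a)\big],
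\]
so that $W(h)=\sum_{a_1}p(h)(a_1)\,w(h,a_1)$. We write $V_0$ for the rational type's ex ante payoff.

\section{Analysis}\label{sec:analysis}

We begin by bounding how much player 2's prospects can depend on player 1's current action. Define the \textit{error rate} $d_\omega\in[0,1]$ of a commitment type as the supremum, over starting histories, of the expected discounted frequency with which it does not play $a_1^*$ when player 2 always plays $a_2^*$. A stationary type $\alpha$ has error rate $1-\alpha(a_1^*)$. Assign error rate $0$ to the rational type, and let $\nu(h)$ be the posterior expectation of the error rate. The posterior at $(h,a)$ does not depend on $a_2$, so we write $\nu(h,a_1)$.

\begin{Lemma}\label{L:news}
In every equilibrium, for every history $h$ and action $a_1$,
\[
|w(h,a_1)-W(h)|\leq 1-\delta+\max_{a_1'}\nu(h,a_1').
\]
\end{Lemma}

Appendix \ref{A} contains the proof. The rational type is indifferent among the actions he uses, and player 2 shares his payoffs, so none of those actions is much better for her than another. An action he does not use reveals that player 1 is committed. That cannot be very bad news, as long as the commitment types she finds plausible rarely err.

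Lemma \ref{L:news} leads to the main result.

\begin{Theorem}\label{T1}
Suppose the prior is thick with constants $\mu$ and $m$. There is a constant $C$, depending only on $k$ and $m$, such that for every $\delta\in(0,1)$ and in every equilibrium,
\[
V_0\geq1-C\,(1-\delta)^{1/4}\sqrt{1+\log\frac{1}{\mu(1-\delta)}}.
\]
\end{Theorem}

The proof occupies Appendices \ref{B} and \ref{C}. Player 2's ex ante payoff is at least $(1-\pi)V_0$, and there are finitely many action profiles, so we obtain the following selection result.

\begin{Corollary}
Fix a thick prior and take any sequence of equilibria with $\delta\to1$. Conditional on player 1 being rational, both players' payoffs converge to $1$, and the expected discounted frequency of inefficient profiles converges to $0$. The lower limit of player 2's ex ante payoff is at least $1-\pi$.
\end{Corollary}

The prior enters Theorem \ref{T1} only through a logarithm. Efficiency therefore survives when commitment becomes less likely as the players become more patient, provided that $m$ is fixed and $\sqrt{1-\delta}\,\log(1/\mu)\to0$.

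Here is an outline of the argument. Fix a tremble rate $y$, and call the posterior probability $\ell(h)$ of the stationary types in $S_y$ player 1's \textit{reputation}. For a small $\varepsilon>0$, we show by backward induction that
\begin{equation}\label{guarantee}
W(h)\geq b_t+\varepsilon\log\ell(h)
\end{equation}
at every history of length $t$ after a short initial phase, on or off the equilibrium path. The inequality is trivial when $\ell(h)\leq e^{-1/\varepsilon}$. At all other histories player 1 must have trembled with frequency $O(y)$, since otherwise noisier types would explain the data far better. There $\nu$ is $O(y)$, and Lemma \ref{L:news} applies with an error of that order.

Suppose that at such a history, player 2 assigns $a_1^*$ a probability that is lower by $\Delta$ than the probability under the types in $S_y$. Observing $a_1^*$ then raises the right side of \eqref{guarantee} by about $\varepsilon\Delta$. If \eqref{guarantee} is to be nearly binding, this gain must be offset by the current payoff or by losses after trembles. The first is of order $1-\delta$. The second is of order $y^2$, because trembles have probability about $y$ and cost $O(y)$ by Lemma \ref{L:news}. So $\Delta$ is at most of order $(1-\delta+y^2)/\varepsilon$.

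Now let player 2 deviate to $a_2^*$. She earns almost $1$ today. However she is punished, \eqref{guarantee} holds tomorrow, and the expected fall in $\log\ell$ is only of order $\Delta^2/y$. Adding up over time and ignoring smaller terms, the total loss is of order
\[
\varepsilon\log\frac1{F(S_y)}+\frac1\varepsilon\Big(\frac{1-\delta}{y}+\frac{y^3}{1-\delta}\Big).
\]
The term in parentheses is small when $1-\delta\ll y\ll(1-\delta)^{1/3}$, and we take $y=\sqrt{1-\delta}$.

Thickness supplies a suitable tremble rate for each $\delta$. A single type can do the same, because the periods that matter are of order $1/(1-\delta)$. Given a sequence $(y_t)$, the \textit{trembling type} plays each $a_1\neq a_1^*$ with probability $y_t/k$ in period $t$.

\begin{Proposition}\label{P:single}
Suppose the only commitment type is the trembling type with $y_t=(t+1)^{-1/2}$, and that it has probability $\mu$. There is a constant $C$, depending only on $k$, such that in every equilibrium
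\[
V_0\geq1-C\,(1-\delta)^{1/4}\sqrt{1+\log(1/\mu)}.
\]
\end{Proposition}

We prove this in Appendix \ref{D}. Both results rely on sequential rationality after deviations by player 2, and the next result shows that Theorem \ref{T1} needs it.

\begin{Proposition}\label{P:nash}
Consider game \eqref{CT} with a thick prior under which all commitment types are stationary and $\pi<1/2$. For every $v\in(\frac{\pi}{1-\pi},1)$, there are Nash equilibria in which $V_0\to v$ as $\delta\to1$.
\end{Proposition}

\begin{proof}
Choose $N=N(\delta)$ with $\delta^N\to v$. Player 2 plays $R$ before period $N$ and $L$ from then on. Before period $N$, the rational type plays the posterior mean action of the commitment types, so the probability of commitment stays at $\pi$. From then on he plays $T$. If player 2 plays $L$ before period $N$, he plays $B$ in all later periods.

The rational type earns $\delta^N$, which is the most he can earn against this strategy. Before period $N$, player 2 earns at least $(1-\pi)\delta^N$ by conforming and at most $1-\delta+\pi$ by deviating, so she conforms when $\delta$ is large. From period $N$ on, her actions do not affect player 1's, and $L$ is optimal.
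\end{proof}

\section{Players Whose Payoffs Differ}\label{sec:differ}

Now let player $i$ have his or her own payoff function $u_i:A_1\times A_2\to[0,1]$, where $u_2(a^*)=1$ and
\[
|u_1(a)-u_2(a)|\leq\kappa\quad\text{for every }a.
\]
The payoff $V$ is computed from $u_1$, and $W$ and $w$ are computed from $u_2$. The bound in Lemma \ref{L:news} increases by $2\kappa$, which makes a lower tremble rate preferable.

\begin{Theorem}\label{T2}
In every equilibrium, the following bounds hold.
\begin{enumerate}
\item If the prior is thick with constants $\mu$ and $m$, then for a constant $C$ depending only on $k$ and $m$,
\[
V_0\geq1-C\sqrt{\big(\kappa+\sqrt{1-\delta}\big)\Big(1+\log\frac1{\mu(1-\delta)}\Big)}.
\]
\item Let $\kappa\in(0,1)$, and suppose the only commitment type is the trembling type with $y_t=\min\{1,\frac1{\kappa(t+1)}\}$, which has probability $\mu$. Then for a constant $C$ depending only on $k$, and for all $\delta$ above a threshold depending only on $\kappa$,
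\[
V_0\geq1-C\sqrt{\kappa\,\big(1+\log(1/\kappa)\big)\big(1+\log(1/\mu)\big)}.
\]
\end{enumerate}
\end{Theorem}

Part 1 is proved in Appendix \ref{C} and part 2 in Appendix \ref{D}. By part 2, for any tolerance and any $\mu\in(0,1)$, one commitment type delivers approximate efficiency on a whole neighborhood of a game with identical payoffs. This neighborhood does not shrink as $\delta\to1$.

Neither bound converges to $1$ when $\kappa>0$ is fixed. For thick priors this is unavoidable. Add to game \eqref{CT} an action $M$ that pays player 1 a small amount:
\begin{equation}\label{CTk}
\begin{array}{c|ccc}
 & L & M & R\\ \hline
T & 1,1 & \kappa,0 & 0,0\\
B & 0,0 & \kappa,0 & 0,0
\end{array}
\end{equation}
This game has common interests in the sense of \citet{AS}, since $(1,1)$ strictly dominates every other payoff pair.

\begin{Proposition}\label{P:sharp}
Consider game \eqref{CTk} with $\kappa\in(0,1)$ and public randomization. Take any thick prior under which all commitment types are stationary and $\pi\leq1/8$. For all $\delta$ close enough to $1$, there is an equilibrium with $V_0=1-\kappa^2/40960$.
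\end{Proposition}

The equilibrium is constructed in Appendix \ref{E}. Player 2 is punished by a delay in coordination, whose cost to her is a convex function of a suitably weighted probability of commitment. When the rational type tilts his behavior, this probability becomes risky, and the risk hurts her. He is willing to tilt because a longer delay is paired with a more frequent use of $M$. With identical payoffs, Lemma \ref{L:news} rules out such compensation at the histories that matter.

\section{Concluding Remarks}

Reputation can coordinate two equally patient players who move simultaneously and have the same payoffs. The informed player needs a reputation for taking the efficient action \textit{almost} always, since a reputation for always taking it can be lost in one period. We close with an extension and with the questions that we leave open.

\paragraph{Uncertainty About Both Players:} In \citet{AS}, either player may be committed. Proposition \ref{P:single} has a counterpart for that case. Define player 2's trembling type in the same way as player 1's, and require both rational types to optimize at every history.

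\begin{Proposition}\label{P:two}
Suppose payoffs are identical. Suppose each player $i$ is, independently, the trembling type with $y_t=(t+1)^{-1/2}$ with probability $\mu_i\in(0,1)$, and is rational otherwise. In every equilibrium, both rational types receive at least $1-C(1-\delta)^{1/4}\sqrt{1+\log(1/\mu_1)}$, where $C$ depends only on $k$.
\end{Proposition}

The proof is at the end of Appendix \ref{D}. We do not know whether the conclusion holds when both players have general thick priors.

\paragraph{Other Games and Other Types:} Proposition \ref{P:sharp} concerns stationary types. It leaves open whether types that react to player 2's behavior can select efficiency in all common-interest games. Our argument also does not cover three or more players. Lemma \ref{L:news} uses the fact that play is nearly efficient once player 1 is known to be committed to a type with a small error rate, whereas several remaining players could still fail to coordinate with each other. Finally, we do not know whether the exponent $1/4$ is optimal.

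\newpage
\appendix

\section{Proof of Lemma \ref{L:news}}\label{A}

Throughout the appendices, $\beta:=1-\delta$. We work in the model of Section \ref{sec:differ}, so that the baseline model is the case $\kappa=0$. Lemma \ref{L:news} is then a special case of the following.

\begin{Lemma}\label{L:newsk}
In every equilibrium, for all $h$ and $a_1$, we have $W(h)\leq V(h)+\kappa$ and
\[
|w(h,a_1)-W(h)|\leq2\kappa+\beta+\max_{a_1'}\nu(h,a_1').
\]
\end{Lemma}

\begin{proof}
The payoff $W(h)$ is a posterior average of player 2's payoffs against the continuation strategies of the various types. The rational type can follow any of these strategies, and would then receive at least player 2's payoff minus $\kappa$. Hence $W(h)\leq V(h)+\kappa$.

Let $v(h,a_1):=\sum_{a_2}\sigma_2(h)(a_2)[\beta u_1(a)+\delta V(h,a)]$. Optimality gives $v(h,a_1)\leq V(h)$, with equality if $\sigma_1(h)(a_1)>0$. Define
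\[
G:=\sup_h\big[V(h)-W(h)-\nu(h)\big]\leq1.
\]
If $\sigma_1(h)(a_1)>0$, the definition of $G$ gives
\[
w(h,a_1)\geq V(h)-\beta\kappa-\delta G-\nu(h,a_1).
\]
If $\sigma_1(h)(a_1)=0$, the rational type has posterior probability zero at $(h,a)$. Playing $a_2^*$ forever then guarantees player 2 at least $1-\nu(h,a_1)$, so
\[
w(h,a_1)\geq\delta\big(1-\nu(h,a_1)\big)\geq V(h)-\beta-\nu(h,a_1).
\]
Average these inequalities with weights $p(h)$. Since $\sum_{a_1}p(h)(a_1)\nu(h,a_1)=\nu(h)$, we obtain $G\leq\max\{\beta\kappa+\delta G,\beta\}$. Therefore $G\leq g:=\max\{\kappa,\beta\}$. Substituting back gives, for every $a_1$,
\[
w(h,a_1)\geq V(h)-g-\nu(h,a_1)\geq W(h)-\kappa-g-\nu(h,a_1).
\]
In the other direction,
\[
w(h,a_1)\leq v(h,a_1)+\kappa\leq V(h)+\kappa\leq W(h)+\kappa+g+\nu(h).
\]
The claim follows from $g\leq\kappa+\beta$ and $\nu(h)\leq\max_{a_1'}\nu(h,a_1')$.
\end{proof}

\section{A General Payoff Bound}\label{B}

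In this appendix we fix $\delta\geq1/2$ and numbers $\varepsilon$ and $s$ with
\begin{equation}\label{params}
\beta\leq s\leq\varepsilon/16,
\end{equation}
and we define
\[
e(y):=\beta y+\frac{260k}{\varepsilon}\Big(\frac{\beta^2}{y}+s^2y\Big).
\]
The first lemma is the inductive step. It is a statement about real numbers.

\begin{Lemma}\label{L:step}
Let $y\in(0,1/8]$ and $\alpha\in S_y$. Let $p\in\Delta(A_1)$ have full support, and put $r(a_1):=\log[\alpha(a_1)/p(a_1)]$. Suppose the numbers $W$, $b$, and $w(a_1)$ satisfy, for all $a_1$,
\begin{gather}
\sum_{a_1'}p(a_1')w(a_1')\leq W\quad\text{and}\quad|w(a_1)-W|\leq s,\label{h1}\\
w(a_1)\geq\delta\big[b+\varepsilon r(a_1)\big],\label{h2}\\
W\geq\beta p(a_1^*)+\delta\Big[b+\varepsilon\sum_{a_1'}p(a_1')r(a_1')\Big].\label{h3}
\end{gather}
Then $W\geq\delta b+\beta-e(y)$.
\end{Lemma}

\begin{proof}
Put $\eta:=\delta\varepsilon\geq\varepsilon/2$, so that $s/\eta\leq1/8$. We may assume $W<\delta b+\beta$. Then \eqref{h2} gives
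\begin{equation}\label{up}
w(a_1)-W\geq\eta\,r(a_1)-\beta.
\end{equation}
Together with \eqref{h1}, this yields $\eta\,r(a_1)\leq s+\beta\leq2s$. Hence
\begin{equation}\label{low}
p(a_1)\geq(1-2s/\eta)\,\alpha(a_1)\quad\text{for all }a_1.
\end{equation}
Since $\alpha(a_1^*)\geq1-y\geq7/8$, we have in particular $p(a_1^*)\geq\frac34\cdot\frac78>\frac58$.

Let $\Delta:=\alpha(a_1^*)-p(a_1^*)$. If $\Delta>0$, then $r(a_1^*)\geq\Delta/\alpha(a_1^*)\geq\Delta$ and $1-p(a_1^*)\leq y+\Delta$. Use \eqref{up} for $a_1^*$, and $w(a_1)-W\geq-s$ for the other actions. This gives
\[
0\geq\sum_{a_1}p(a_1)\big[w(a_1)-W\big]\geq\tfrac58\eta\Delta-\beta-s(y+\Delta)\geq\tfrac12\eta\Delta-\beta-sy.
\]
So $\Delta\leq2(\beta+sy)/\eta$, whatever the sign of $\Delta$. Applying \eqref{low} to the other actions, we get
\[
\tau:=\sum_{a_1}\big(\alpha(a_1)-p(a_1)\big)^+\leq\frac{2\beta+4sy}{\eta}.
\]
The positive and negative parts of $p-\alpha$ each sum to $\tau$, and every coordinate of $\alpha$ is at least $y/(2k)$. The inequality $\log x\leq x-1$ therefore gives
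\[
-\sum_{a_1}p(a_1)r(a_1)\leq\sum_{a_1}\frac{(p(a_1)-\alpha(a_1))^2}{\alpha(a_1)}\leq\frac{4k\tau^2}{y}.
\]
By \eqref{h3},
\[
W\geq\delta b+\beta(1-y-\tau)-4k\eta\tau^2/y.
\]
Finally,
\[
\eta\beta\tau\leq4\beta^2+2s^2y^2\leq\frac{\beta^2}{y}+s^2y,
\qquad
\frac{4k\eta^2\tau^2}{y}\leq128k\Big(\frac{\beta^2}{y}+s^2y\Big).
\]
Dividing these two bounds by $\eta\geq\varepsilon/2$ completes the proof.
\end{proof}

\begin{Lemma}\label{L:master}
Fix an equilibrium, an integer $t_0\geq0$, and a set $S$ of commitment types with $F(S)>0$. Let $\ell(h)$ be the posterior probability of $S$. Suppose that, for some sequence $(y_t)$ in $(0,1]$:
\begin{enumerate}
\item[(a)] every type in $S$ plays an element of $S_{y_t}$ at every history of length $t$, and $y_t\leq1/8$ for $t\geq t_0$;
\item[(b)] $2\kappa+\beta+\max_{a_1}\nu(h,a_1)\leq s$ at every history $h$ of length at least $t_0$ with $\ell(h)>e^{-1/\varepsilon}$.
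\end{enumerate}
Then
\begin{equation}\label{master}
1-V_0\leq\beta t_0+\kappa+\varepsilon\log\frac1{F(S)}+\sum_{t\geq t_0}\delta^te(y_t).
\end{equation}
\end{Lemma}

\begin{proof}
At a history $h$ of length $t$, let $\alpha(h)$ be the distribution of player 1's action conditional on his type being in $S$. It lies in $S_{y_t}$ by convexity. By Bayes' rule, for every profile $a$,
\begin{equation}\label{bayes}
\ell(h,a)=\ell(h)\,\frac{\alpha(h)(a_1)}{p(h)(a_1)}>0.
\end{equation}
Fix $N>t_0$, and let $b_t:=\sum_{j=t}^{N-1}\delta^{j-t}[\beta-e(y_j)]\leq1$. We show by backward induction that \eqref{guarantee} holds at every history of length $t\in\{t_0,\ldots,N\}$. It holds for $t=N$ because $b_N=0$ and $W\geq0$.

Suppose it holds for $t+1$, and let $h$ have length $t\geq t_0$. If $\ell(h)\leq e^{-1/\varepsilon}$, the right side of \eqref{guarantee} is nonpositive and we are done. Otherwise, apply Lemma \ref{L:step} to $\alpha(h)$, $p(h)$, $W(h)$, and $w(h,\cdot)$, with $b=b_{t+1}+\varepsilon\log\ell(h)$. Condition \eqref{h1} follows from Lemma \ref{L:newsk} and (b). The induction hypothesis and \eqref{bayes} give $W(h,a)\geq b+\varepsilon r(a_1)$ for every $a$, whether or not $a_2$ is in the support of $\sigma_2(h)$. This implies \eqref{h2}, because $u_2\geq0$. It also implies \eqref{h3}, because player 2 can play $a_2^*$ at $h$. We conclude that
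\[
W(h)\geq\delta b_{t+1}+\delta\varepsilon\log\ell(h)+\beta-e(y_t)\geq b_t+\varepsilon\log\ell(h),
\]
which completes the induction.

Now let the rational type choose, in each of the first $t_0$ periods, an action with $\alpha(h)(a_1)\geq p(h)(a_1)$, and let him follow $\sigma_1$ afterwards. By \eqref{bayes}, every resulting history $h$ of length $t_0$ has $\ell(h)\geq F(S)$. There, $V(h)\geq W(h)-\kappa\geq b_{t_0}+\varepsilon\log F(S)-\kappa$. Since $u_1\geq0$,
\[
V_0\geq\delta^{t_0}-\delta^N-\sum_{t=t_0}^{N-1}\delta^te(y_t)+\varepsilon\log F(S)-\kappa.
\]
Let $N\to\infty$ and use $\delta^{t_0}\geq1-\beta t_0$.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Part 1 of Theorem \ref{T2}}\label{C}

We first verify condition (b) of Lemma \ref{L:master} for thick priors. We identify $S_y$ with the corresponding set of stationary types.

\begin{Lemma}\label{L:screen}
There is a constant $K\geq1$, depending only on $k$, with the following property. Let the prior be thick, let $y\in(0,1/28]$ and $\varepsilon\in(0,1]$, and put
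\[
\Gamma:=\frac1\varepsilon+\log\frac1\mu+(m+1)\log\frac1y.
\]
If $h$ has length $t\geq2k\Gamma/y$ and the posterior probability $\ell(h)$ of $S_y$ exceeds $e^{-1/\varepsilon}$, then $\nu(h,a_1)\leq Ky$ for every $a_1$.
\end{Lemma}

\begin{proof}
The \textit{likelihood} of a history under a type is the product of the probabilities that the type assigns to player 1's actions along it.

First, all non-stationary commitment types have posterior probability zero at $h$. Under a type in $S_y$, no action has probability above $1-y/(2k)$, so the likelihood of $h$ is at most $e^{-yt/(2k)}\leq e^{-\Gamma}$. A pure type has likelihood $0$ or $1$. If a non-stationary one had likelihood $1$, then $\ell(h)\leq e^{-\Gamma}/\mu\leq e^{-1/\varepsilon}$, a contradiction.

Second, let $n$ be the number of periods in $h$ in which player 1 did not play $a_1^*$. The likelihood of $h$ is at most $(y/k)^n$ on $S_y$. On $S_{4y}$ it is at least $(2y/k)^n(1-4y)^t\geq(2y/k)^ne^{-8yt}$. Since $F(S_{4y})\geq\mu y^m$,
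\[
e^{-1/\varepsilon}<\ell(h)\leq\frac{2^{-n}e^{8yt}}{\mu y^m}.
\]
Thus $n\log2\leq8yt+\Gamma\leq9yt$, and so $n\leq13yt$. Let $h'$ extend $h$ by one period, with length $t'=t+1$ and corresponding count $n'$. Because $yt\geq1$, we have $n'\leq14yt'\leq t'/2$.

Third, consider a stationary type with error rate $xy$, where $x\geq1$. Its likelihood at $h'$ is at most $(xy)^{n'}e^{-xyt'/2}$. Every type in $S_y$ has likelihood at least $(y/2k)^{n'}e^{-2yt'}$. The ratio of the first bound to the second is at most
\[
\exp\Big(yt'\big[14\log(2kx)+2-x/2\big]\Big).
\]
Choose $K_0\geq1$, depending only on $k$, so that the bracket is at most $-1$ for all $x\geq K_0$. The stationary types with error rate at least $K_0y$ then have posterior probability at most $e^{-yt'}/(\mu y^m)\leq e^{-\Gamma}/(\mu y^m)\leq y$ at $h'$. Hence $\nu(h')\leq(K_0+1)y$.
\end{proof}

Theorem \ref{T1} is the case $\kappa=0$ of part 1 of Theorem \ref{T2}, so we prove the latter. Put
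\[
\gamma:=\kappa+\sqrt\beta,\qquad\lambda:=1+\log\frac1{\mu\beta}.
\]
We must show that $1-V_0\leq C\sqrt{\gamma\lambda}$. Since $V_0\geq0$, we may assume that $\sqrt{\gamma\lambda}\leq1/[16(K+2)]$. In particular, $\gamma\leq1/28$ and $\delta\geq1/2$. Choose
\[
y:=\frac\beta\gamma,\qquad\varepsilon:=\sqrt{\frac\gamma\lambda},\qquad s:=(K+2)\gamma,\qquad t_0:=\Big\lceil\frac{2k\Gamma}{y}\Big\rceil.
\]
Then $\beta\leq y\leq\gamma$ and $\varepsilon\leq1$, and \eqref{params} holds. Moreover, $2\kappa+\beta+Ky\leq s$. By Lemma \ref{L:screen}, Lemma \ref{L:master} applies with $S=S_y$ and $y_t=y$.

Both $\log(1/\mu)$ and $\log(1/y)$ are at most $\lambda$. The terms of \eqref{master} therefore satisfy
\begin{align*}
\beta t_0&\leq\beta+2k\gamma\Gamma\leq\beta+2k\sqrt{\gamma\lambda}+2k(m+2)\gamma\lambda,\\
\varepsilon\log\frac1{F(S_y)}&\leq(m+1)\sqrt{\gamma\lambda},\\
\sum_{t\geq t_0}\delta^te(y)&\leq y+\frac{260k}{\varepsilon}\Big(\gamma+\frac{s^2}{\gamma}\Big)=y+260k\big[1+(K+2)^2\big]\sqrt{\gamma\lambda}.
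\end{align*}
Each of $\beta$, $\kappa$, $y$, and $\gamma\lambda$ is at most $\sqrt{\gamma\lambda}$, which proves the claim. \qed

\section{Proofs of the Results on Trembling Types}\label{D}

The trembling type plays an element of $S_{y_t}$ in period $t$. If $(y_t)$ is nonincreasing, its error rate is at most
\[
Y:=\beta\sum_{t\geq0}\delta^ty_t.
\]
When it is the only commitment type, condition (b) of Lemma \ref{L:master} therefore holds as soon as $2\kappa+\beta+Y\leq s$. Write $\lambda_0:=1+\log(1/\mu)$.

\paragraph{Proof of Proposition \ref{P:single}.} Splitting the sum at $t+1=1/\beta$ gives $\sum_t\delta^ty_t\leq2\beta^{-1/2}+\beta^{-1/2}$, so $Y\leq3\sqrt\beta$. By Jensen's inequality,
\[
\beta^2\sum_t\frac{\delta^t}{y_t}\leq\beta\Big(\beta\sum_t\delta^t(t+1)\Big)^{1/2}=\sqrt\beta.
\]
Choose $t_0:=63$, $s:=14\sqrt\beta$, and $\varepsilon:=\beta^{1/4}/\sqrt{\lambda_0}$. We may assume $\beta^{1/4}\sqrt{\lambda_0}\leq1/224$, since otherwise the claim is trivial for $C\geq224$. Then $\delta\geq1/2$ and \eqref{params} holds. Lemma \ref{L:master} gives
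\[
1-V_0\leq63\beta+\varepsilon\lambda_0+3\sqrt\beta+\frac{260k}{\varepsilon}\cdot589\sqrt\beta\leq C\beta^{1/4}\sqrt{\lambda_0}.
\]
This proves the proposition. \qed

\paragraph{Proof of Theorem \ref{T2}, part 2.} Put $\lambda_1:=1+\log(1/\kappa)$. We may assume $\sqrt{\kappa\lambda_0\lambda_1}\leq1/48$. Choose $t_0:=\lceil\kappa/\beta\rceil$, $s:=3\kappa$, and $\varepsilon:=\sqrt{\kappa\lambda_1/\lambda_0}$, so that $s\leq\varepsilon/16$. Since $y_t\to0$, we have $Y\to0$ as $\delta\to1$. Thus, for $\delta$ above a threshold depending only on $\kappa$, we have $\delta\geq1/2$, $\beta+Y\leq\kappa$, and $y_t=1/[\kappa(t+1)]\leq1/8$ for $t\geq t_0$. Splitting the second sum below at $t+1=1/\beta$, we find
\[
\beta^2\sum_{t\geq t_0}\frac{\delta^t}{y_t}\leq\kappa,
\qquad
s^2\sum_{t\geq t_0}\delta^ty_t=9\kappa\sum_{t\geq t_0}\frac{\delta^t}{t+1}\leq9\kappa\lambda_1.
\]
Lemma \ref{L:master} gives $1-V_0\leq3\kappa+\varepsilon\lambda_0+2600k\kappa\lambda_1/\varepsilon\leq C\sqrt{\kappa\lambda_0\lambda_1}$. \qed

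\paragraph{Proof of Proposition \ref{P:two}.} Types remain independent conditional on any history. Let $V$ and $W$ be the continuation payoffs of the two rational types. Let $U$ be the expected continuation payoff under the public posterior, and let $p_i(h)$ be the public prediction of player $i$'s action. Each rational type can follow the corresponding commitment strategy, so $U\leq V$ and $U\leq W$. Put $g:=\beta+2Y\leq7\sqrt\beta$, $G:=\sup_h[V(h)-U(h)]$, and
\[
\bar u(h,a_1):=\sum_{a_2}p_2(h)(a_2)\big[\beta u(a)+\delta U(h,a)\big]\leq V(h).
\]
If $\sigma_1(h)(a_1)>0$, then $\bar u(h,a_1)\geq V(h)-\delta G$. Otherwise, player 1 is known to be committed at $(h,a)$. The continuation payoff is then at least $1-Y$ if player 2 is rational and at least $1-2Y$ if she is committed, so $\bar u(h,a_1)\geq V(h)-g$. Averaging under $p_1(h)$ gives $G\leq\max\{\delta G,g\}$, and hence $G\leq g$. By symmetry, $W-U\leq g$. It follows that $|V-W|\leq g$ and $V(h)-g\leq\bar u(h,a_1)\leq V(h)$.

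Now redefine
\[
w(h,a_1):=\sum_{a_2}p_2(h)(a_2)\big[\beta u(a)+\delta W(h,a)\big].
\]
This lies between $\bar u(h,a_1)$ and $\bar u(h,a_1)+g$, so $|w(h,a_1)-W(h)|\leq2g\leq14\sqrt\beta$. The rational player 2 can play $p_2(h)$, so $\sum_{a_1}p_1(h)(a_1)w(h,a_1)\leq W(h)$. Thus \eqref{h1} holds at every history with $s=14\sqrt\beta$.

The induction in the proof of Lemma \ref{L:master} now applies without change, with $\ell$ the posterior probability that player 1 is committed. In the last paragraph of that proof, $V\geq W-g$ replaces $V\geq W-\kappa$. So \eqref{master} holds with $g$ in place of $\kappa$. The calculation in the proof of Proposition \ref{P:single} gives the bound for player 1, and $|V-W|\leq g$ gives it for player 2. \qed

\section{Proof of Proposition \ref{P:sharp}}\label{E}

\paragraph{Weighted beliefs.} Give the rational type weight $1$ and the stationary type $\alpha$ weight $\alpha(T)$. Let $Z(h)>0$ be the posterior expected weight. Multiplying the posterior by these weights and dividing by $Z(h)$ gives a \textit{weighted posterior}. Under it, let $z=z(h)$ be the probability of commitment, let $q$ be the distribution of player 1's action conditional on commitment, and let $\tilde p:=zq+(1-z)\sigma_1(h)$. In this appendix, $a\in\{T,B\}$ denotes player 1's action. By Bayes' rule,
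\[
p(h)(a)\,Z(h,a)=Z(h)\,\tilde p(a),\qquad z(h,a)=\frac{z\,q(a)}{\tilde p(a)}.
\]
In particular, $z(h,a)$ has mean $z$ under $\tilde p$.

Call $1-W(h)/Z(h)$ player 2's \textit{loss}. Her stage payoff is $Z(h)[1-(1-z)\sigma_1(h)(B)]$ from $L$, and $0$ from $M$ or $R$. So her loss equals $\beta$ times a current loss, plus $\delta$ times the $\tilde p$-expectation of next period's loss. The current loss is $(1-z)\sigma_1(h)(B)$ if she plays $L$, and $1$ otherwise. Set
\[
J:=\frac{512}{\kappa^2},\qquad c:=\frac1{10J},\qquad D(z):=c\,\big((1-4z)^+\big)^2.
\]
Take $\delta\geq1/2$ so close to $1$ that $\beta\leq\delta c/12$, $2J\beta\leq1/2$, and $4J\beta<\sqrt{\beta/c}$.

\paragraph{The regimes.} There are three regimes. Whenever player 2 plays $L$ although she should play $M$ or $R$, the next period begins in \textit{Punishment}. Otherwise, transitions do not depend on her action.

\textit{Cooperation.} The rational type plays $T$ and player 2 plays $L$ forever, regardless of the history. This is a continuation equilibrium in which he receives $1$ and her loss is $0$.

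\textit{Delay$(x,\rho)$.} This regime is defined when $z\leq1/4$, $0\leq x\leq\max\{\beta,\delta D(z)\}$, and $\rho\in[1-\kappa,1]$. It gives player 2 the loss $x$ and the rational type the payoff $1-\rho x$. In each period of delay, player 2 mixes between $M$ and $R$ so that player 1's stage payoff is $1-\rho$.
\begin{itemize}
\item If $x>\beta$, there is a period of delay in which the rational type plays $q$. Then $z$ does not change, and the next regime is Delay$((x-\beta)/\delta,\rho)$. Deviating to $L$ gives player 2 a loss of at least $\delta D(z)\geq x$.
\item If $x\leq\beta$, then with probability $1-x/\beta$ the public draw starts Cooperation immediately. Otherwise there is one period of delay, followed by Cooperation. In that period the rational type plays, with probability one, an action $\hat a$ with $q(\hat a)\leq1/2$. Then $\tilde p(\hat a)\geq3/4$ and $z(h,\hat a)\leq1/6$. Deviating to $L$ gives player 2 a loss of at least $\delta\cdot\frac34\cdot\frac c9\geq\beta$.
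\end{itemize}
In every period of delay, the rational type is indifferent between his actions, and player 2 is indifferent between $M$ and $R$.

\textit{Punishment.} This regime gives player 2 the loss $D:=D(z)$, as used above. If $z\geq1/4$, it is Cooperation. If $z<1/4$ and $D\leq\beta$, it is Delay$(D,1)$.

Suppose now that $D>\beta$. Player 2 plays $R$ for one period, and the rational type mixes as specified below. After his action $a$, the next regime is Delay$(x_a,\rho_a)$ with $\rho_a:=\min\{x_T,x_B\}/x_a$. This makes him indifferent. Write $D_a:=D(z(h,a))$ and $\bar D:=\sum_a\tilde p(a)D_a$, so that $\bar D\geq D$ by convexity. We need
\begin{gather}
\beta+\delta\sum_a\tilde p(a)x_a=D\quad\text{and}\quad0<x_a\leq\delta D_a\ \text{ for both }a,\label{e1}\\
\min\{x_T,x_B\}\geq(1-\kappa)\max\{x_T,x_B\},\label{e2}\\
\beta(1-z)\sigma_1(h)(B)+\delta\bar D\geq D.\label{e3}
\end{gather}
The first two conditions say that the loss is $D$ and that the next regimes are defined. The third says that player 2 does not gain by playing $L$.

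Consider the \textit{proportional} choice $x_a:=(D-\beta)D_a/(\delta\bar D)$. Since $D\leq1/2$, we have $D-\beta\leq\delta^2D\leq\delta^2\bar D$. Hence this choice satisfies \eqref{e1} and \eqref{e2} whenever $\min_aD_a\geq(1-\kappa)\max_aD_a$.

\paragraph{Case 1: $z\leq\kappa/16$.} The rational type plays each action with probability $1/2$. Then $z(h,a)\leq2z$, so $D_a\in[(1-\kappa)c,c]$ for both actions. Use the proportional choice. Condition \eqref{e3} holds because $(1-z)/2\geq c\geq D$ and $\bar D\geq D$.

\medskip
In the remaining cases $\kappa/16<z<1/4$. Let $\xi:=1-4z$, and let $\hat a$ be an action with $q(\hat a)\leq1/2$. The rational type can make $\hat p:=\tilde p(\hat a)$ equal to any number in $[q(\hat a),3/4]$. After $\hat a$, the variable $\xi$ rises by $j:=4z[1-q(\hat a)/\hat p]$. After the other action it falls by $j\hat p/(1-\hat p)$. Provided that it stays positive, $\bar D\geq D+c\hat pj^2$. Since $\delta(1+2\beta)\geq1$, condition \eqref{e3} then follows from
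\begin{equation}\label{e4}
\hat p\,j^2\geq2\beta\xi^2.
\end{equation}

\paragraph{Case 2: $z>\kappa/16$ and $q(\hat a)\geq J\beta$.} Choose $\hat p$ so that $j=\kappa\xi/16$. This is feasible because $j/(4z)\leq1/4$, which gives $\hat p\leq\frac43q(\hat a)\leq2/3$. The next value of $\xi$ lies between $(1-\kappa/8)\xi$ and $(1+\kappa/16)\xi$. Thus $\min_aD_a/\max_aD_a\geq(1-3\kappa/16)^2\geq1-\kappa$, and we use the proportional choice. Condition \eqref{e4} holds because $\hat pj^2\geq J\beta\kappa^2\xi^2/256=2\beta\xi^2$.

\paragraph{Case 3: $z>\kappa/16$ and $q(\hat a)<J\beta$.} Here we use the device of \citet{CT97}. Choose $\hat p:=2J\beta$ and $x_T=x_B:=(D-\beta)/\delta$, so that \eqref{e2} and the equality in \eqref{e1} hold. We have $\kappa/8\leq j\leq1$. The fall in $\xi$ is at most $4J\beta$, which is less than $\sqrt{\beta/c}<\xi$. Condition \eqref{e4} holds because $\hat pj^2\geq16\beta$. Finally, $D_a\geq D-8Jc\beta$ for both actions, so
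\[
\delta^2D_a\geq D_a-2c\beta\geq D-(8J+2)c\beta\geq D-\beta.
\]
This gives the inequalities in \eqref{e1}.

\paragraph{The equilibrium.} The promised payoffs are bounded and satisfy the recursions that define continuation payoffs, so they are the actual payoffs. No one-shot deviation is profitable at any history, and the profile is therefore an equilibrium. Initially $z\leq\pi\leq1/8$, so $\delta D(z)\geq c/8$. Starting in Delay$(c/8,1)$ gives $V_0=1-c/8=1-\kappa^2/40960$. \qed

\end{document}
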